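\documentclass[abstract=true, DIV=14]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\anc}{anc}

\title{Computing the jump number in almost single-exponential parameterized time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the \emph{jump number} $s$ of an $n$-element partial order in time $2^{\fO(s\log\log s)}\poly(n)$. The best previous bound was $2^{\fO(s\log s)}\poly(n)$ (McCartin 2001). Whether a single-exponential dependence on $s$ is possible is a long-standing question, and our bound comes within a factor $\log\log s$ of it in the exponent. The algorithm builds linear extensions one chain at a time, and discards a partial solution whenever its elements are contained in another one with as many chains. Our main technical result is that only $2^{\fO(s\log\log s)}$ partial solutions survive, regardless of the size of the poset.
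\end{abstract}

\section{Introduction}\label{sec1}

A \emph{partially ordered set} (poset) $\cP=(X,\prec)$ is a finite set $X$ with an irreflexive and transitive relation $\prec$. A \emph{linear extension} of $\cP$ lists the elements of $X$ so that $x$ comes before $y$ whenever $x\prec y$. Two consecutive elements of the list form a \emph{jump} if they are incomparable. The \emph{jump number} $\jump(\cP)$ is the smallest number of jumps in any linear extension of $\cP$.

Computing the jump number is one of the classical optimization problems on posets~\cite{CH80,Pul81}. It models a single machine that processes jobs under precedence constraints, and must be set up anew unless the next job depends on the one just finished. The problem is NP-hard~\cite{Pul81}, even for interval orders~\cite{Mit91}. It can be solved in polynomial time for cycle-free posets~\cite{DRW82}, N-free posets~\cite{Riv83}, and posets of bounded width~\cite{CP85}.

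In terms of the number $n$ of elements, the $2^n$ bound of dynamic programming was improved by Kratsch and Kratsch~\cite{KK13} and by Kozma~\cite{Koz20}. Recently, Kozma and Tan~\cite{KT26} gave a polynomial-space algorithm with running time $\fO(2.829^n)$.

The other natural parameter is the jump number $s$ itself, which can be arbitrarily small compared to $n$. El-Zahar and Schmerl~\cite{ES84} showed that the size of a jump-critical poset is bounded by a factorial function of $s$. In 2001, McCartin~\cite{McC01} gave an algorithm with running time $s^{\fO(s)}\poly(n)$. The source of this bound is easy to see: a solution consists of $s+1$ chains, and there can be about $s$ choices for each next chain. To our knowledge, no algorithm with running time $2^{o(s\log s)}\poly(n)$ was known for general posets. Kozma and Tan~\cite{KT26} list it as a long-standing open question whether the dependence on $s$ can be lowered to $2^{\fO(s)}$. We show the following.\footnote{Logarithms are to base $2$. For $s<4$, read $\log\log s$ as $1$.}

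\begin{theorem}\label{thm1}
The jump number $s$ of an $n$-element poset, together with a linear extension attaining it, can be computed deterministically in time $2^{\fO(s\log\log s)}\poly(n)$.
\end{theorem}

Thus, the base of the exponential drops from polynomial to polylogarithmic in $s$. We stress that this does not fully settle the question, as the factor $\log\log s$ in the exponent remains.

\paragraph{Maximal ideals.}
The algorithm is very simple. Call an ideal (downset) of $\cP$ \emph{$j$-reachable} if it has a linear extension that is a concatenation of at most $j$ chains. For $j=1,2,\dots$ we compute the inclusion-maximal $j$-reachable ideals, until we reach $X$. All the work goes into bounding their number.

\begin{theorem}\label{thm2}
Let $k=\jump(\cP)+1$. For every $j$, the number of inclusion-maximal $j$-reachable ideals of $\cP$ is $2^{\fO(k\log\log k)}$.
\end{theorem}

The bound is tight up to the factor $\log\log k$ in the exponent, since a $k$-element antichain has $\binom{k}{j}$ such ideals.

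We prove Theorem~\ref{thm2} by showing that a maximal ideal can be singled out with few bits of information. Naming one of its chains from scratch takes $\Theta(\log k)$ bits. Our aim is to pay this price only once for every $d\approx\log k$ chains, and to pay $\fO(\log d)$ bits for each of the others. To this end we look at parts of the poset that lie above at most $d$ chains. In such a part, the first elements of the chains can be found cheaply, although some of them must be postponed until more of the poset is in view. Once they are found, we show that the chains may be assumed to follow one of only $\fO(d\log k)$ reference solutions. Then a single pointer into the poset suffices to uncover at least $d$ chains at once.

Building linear extensions from greedily extended chains is a standard approach to the problem, see e.g.~\cite{CoH79,Riv83,McC01}. Theorem~\ref{thm2} is similar in spirit to the bound on the number of \emph{important separators} in graphs~\cite{Marx06,CLL09}, where one also counts solutions that cannot be pushed further at the same cost. The proof is different, and makes no use of submodularity. The method of following the most popular answer within a shrinking family of candidates is familiar from learning theory~\cite{Lit88}. The only external result we need is Dilworth's theorem.

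\section{Preliminaries and algorithmic framework}\label{sec2}

Let $\cP=(X,\prec)$ be a nonempty poset, with $n=|X|$ and $k=\jump(\cP)+1$. We identify subsets of $X$ with the subposets they induce, and write $D(x)=\{y\in X\mid y\preceq x\}$. A set $J\subseteq Y$ is an \emph{ideal of $Y$} if $D(x)\cap Y\subseteq J$ for all $x\in J$; an \emph{ideal} is an ideal of $X$. The size of a largest antichain in $Y$ is denoted $\wid(Y)$. Dilworth's theorem~\cite{Dil50} states that $Y$ can be partitioned into $\wid(Y)$ chains.

\paragraph{Schedules.}
A \emph{schedule} of $Y\subseteq X$ is a partition of $Y$ into a sequence of nonempty chains $B_1,\dots,B_m$, called \emph{blocks}, such that $x\in B_i$, $y\in B_{i'}$, and $x\prec y$ imply $i\le i'$. The least element $\min B$ of a block $B$ is its \emph{head}. Let $b(Y)$ be the smallest number of blocks in a schedule of $Y$.

Cutting a linear extension at its jumps gives a schedule, and concatenating $m$ blocks gives a linear extension with at most $m-1$ jumps. Hence $b(X)=k$, and an ideal $I$ is $j$-reachable exactly if $b(I)\le j$.

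For $H\subseteq X$, an \emph{$H$-schedule} is a schedule whose heads all belong to $H$. The following facts are immediate, and we use them freely.
\begin{itemize}
\item Every minimal element of $Y$ is a head in every schedule of $Y$.
\item Blocks are convex: if $x\preceq z\preceq y$ in $Y$, and $x,y$ are in the same block, then so is $z$.
\item A schedule of $Y$ \emph{restricts} to a schedule of any $Y'\subseteq Y$, by deleting the other elements and any empty blocks. In particular, $\wid(Y')\le b(Y')\le k$. If $Y'$ is an ideal of $Y$, then the remaining blocks keep their heads.
\item If $J$ is an ideal of $Y$, then a schedule of $J$ followed by a schedule of $Y\setminus J$ is a schedule of $Y$.
\end{itemize}

\paragraph{Keeping only maximal ideals.}
Let $\cM_j$ be the family of inclusion-maximal ideals $I$ with $b(I)\le j$. Thus $\cM_0=\{\emptyset\}$, and $X\in\cM_j$ exactly if $j\ge k$. Each family can be obtained from the previous one.

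\begin{lemma}\label{lem:step}
For $0\le j<k$, the family $\cM_{j+1}$ consists of the inclusion-maximal members of
\[
  \big\{\,I\cup D(e)\;\big|\; I\in\cM_j,\ e\in X\setminus I,\ \text{and $D(e)\setminus I$ is a chain}\,\big\}.
\]
\end{lemma}

\begin{proof}
Every set listed is a $(j+1)$-reachable ideal, so it suffices to show that each $I'\in\cM_{j+1}$ is listed. Let $B$ be the last block of an optimal schedule of $I'$, and let $e=\max B$. The ideal $I'\setminus B$ is contained in some $I\in\cM_j$, and $I\ne X$ as $j<k$. If $e\in I$, then $I'\subseteq I$, and adding a minimal element of $X\setminus I$ to $I$ contradicts the maximality of $I'$. So $e\notin I$. The set $D(e)\setminus I\subseteq B$ is a chain, and $I'\subseteq I\cup D(e)$, with equality by the maximality of $I'$.
\end{proof}

This yields Algorithm~\ref{alg:main}. By storing a schedule with each ideal, we also obtain an optimal linear extension.

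\begin{algorithm}[h]
\caption{Computing the jump number}
\label{alg:main}
\begin{algorithmic}[1]
\Function{JumpNumber}{$\cP$}
  \State $j\gets 0$; \ $\cM_0\gets\{\emptyset\}$
  \While{$X\notin\cM_j$}
    \State $\mathcal{E}\gets\{I\cup D(e)\mid I\in\cM_j,\ e\in X\setminus I,\ D(e)\setminus I\text{ is a chain}\}$
    \State $\cM_{j+1}\gets$ the inclusion-maximal members of $\mathcal{E}$; \ $j\gets j+1$
  \EndWhile
  \State \Return $j-1$
\EndFunction
\end{algorithmic}
\end{algorithm}

For a given $I$, only the maximal choices of $e$ matter, and these form an antichain. So $|\cM_j|\le k^j$, which recovers the running time $s^{\fO(s)}\poly(n)$. To do better, we describe in \S\,\ref{sec3} a \emph{sieve} that shrinks $\cM_j$ to a single ideal. In \S\,\ref{sec4} we bound the factor by which the family shrinks. The sieve is a tool of the analysis only, so it need not be efficient.

\section{Sieving the maximal ideals}\label{sec3}

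Throughout \S\,\ref{sec3} and \S\,\ref{sec4} we fix $j$ with $0\le j<k$, and we set
\[
  d=\max\{4,\lceil\log k\rceil\}.
\]

\subsection{Heads and prefixes}\label{sec:heads}

Number the elements of $X$ along some fixed linear extension. Let $I\in\cM_j$. Then $b(I)=j$, as otherwise we could add a minimal element of $X\setminus I$ to $I$. Among the schedules of $I$ with $j$ blocks, choose one whose heads have the largest sum of numbers. Choose also a schedule of $X\setminus I$ with at most $k$ blocks. Let $S_I$ be the set of heads of these two schedules, so that
\[
  |S_I\cap I|=j\qquad\text{and}\qquad |S_I|\le 2k.
\]
We call the elements of $S_I$ the \emph{heads of $I$}, and we write $S=S_I$ when $I$ is clear from the context. The set $S$ stays fixed, but we will move freely between different $S$-schedules.

An ideal $F\subseteq I$ is a \emph{prefix} of $I$ if $I\setminus F$ has an $S$-schedule. The set $F$ itself always has one, by restriction. As $b(I)=j$, every $S$-schedule of $I$ uses \emph{all} elements of $S\cap I$ as heads. By concatenation, if $F$ is a prefix, then every $S$-schedule of $F$ or of $I\setminus F$ likewise uses all elements of $S$ that it contains as heads.

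The next lemma says that a prefix cannot absorb a further element for free. It is the only place where we use the extremal choice of $S$.

\begin{lemma}\label{lem:tight}
Let $F$ be a prefix of $I\in\cM_j$, and let $y$ be a minimal element of $X\setminus F$. Then $y\in S$, and $F\cup\{y\}$ has no $(S\setminus\{y\})$-schedule.
\end{lemma}

\begin{proof}
The element $y$ is minimal either in $I\setminus F$ or in $X\setminus I$. Both sets have $S$-schedules, so $y\in S$.

Suppose that $F\cup\{y\}$ has an $(S\setminus\{y\})$-schedule. Append to it an $S$-schedule of $I\setminus F$, from which $y$ is deleted if present. If $y\notin I$, we obtain a schedule of the ideal $I\cup\{y\}$ with all heads in $S\cap I$. It has at most $j$ blocks, contradicting the maximality of $I$.

If $y\in I$, we obtain a schedule of $I$. Its heads lie in $(S\cap I)\setminus\{y\}$, except possibly for the element $y'\succ y$ that followed $y$ in its block. As $b(I)=j$, this element exists, and the heads are exactly those of $S\cap I$, with $y$ replaced by $y'$. This contradicts the choice of $S$.
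\end{proof}

\subsection{The state of the sieve}\label{sec:state}

The sieve maintains a nonempty family $\cC\subseteq\cM_j$ of \emph{candidates}, initially $\cC=\cM_j$. A step has \emph{cost} $q$ if it keeps at least a $1/q$ fraction of the candidates. In particular, to \emph{ask} a question that has at most $q$ possible answers means to keep the candidates giving the most frequent answer, which has cost $q$. The sieve ends with a single candidate, so $|\cM_j|$ is at most the product of all costs.

The information common to all candidates consists of four objects, all initially empty:
\begin{itemize}
\item an ideal $F$ of \emph{finished} elements, whose complement we denote by $R=X\setminus F$;
\item a set $H\subseteq R$ of \emph{known heads};
\item a set $N\subseteq X$ of \emph{rejected} elements;
\item a family $\cL$ of pairwise disjoint nonempty chains in $R$, called \emph{locks}.
\end{itemize}
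The elements of $(S_I\cap R)\setminus H$ are the \emph{hidden heads} of the candidate $I$. We maintain the following invariants for every candidate $I$.
\begin{enumerate}[(I1),leftmargin=3em]
\item $F$ is a prefix of $I$.
\item $H\subseteq S$ and $N\cap S=\emptyset$.
\item For every lock $L$, the element $\min L$ is not a hidden head. Moreover, $L$ contains a hidden head $y$, called a \emph{witness}, such that all elements of $S\cap R$ strictly below $y$ lie in $D(\min L)$.
\end{enumerate}
Intuitively, a lock records that a head lies somewhere in a chain, at a position that we cannot yet afford to name. An element is \emph{locked} if it is above or equal to $\min L$ for some lock $L$.

We call a set $T\subseteq H$ \emph{small} if $|T|\le d$. For such a set, let
\[
  J(T)=\{x\in R\mid \text{$x$ is not locked, and } H\cap D(x)\subseteq T\}.
\]
This is an ideal of $R$, and $H\cap J(T)\subseteq T$. A candidate is \emph{clean} on $T$ if it has no hidden head in $J(T)$.

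By (I1), the set $R$ has an $S$-schedule for every candidate: first $I\setminus F$, then $X\setminus I$. Restricting this schedule shows:
\begin{equation}
\text{an ideal of $R$ that has no $H$-schedule contains a hidden head of every candidate.}\tag{$\star$}
\end{equation}

The sieve has three rules. At each step it applies the first one that is applicable.

\subsection{Finding heads}\label{sec:find}

\paragraph{Rule 1 (locate).}
This rule applies if, for some small $T$, at least a $1/d$ fraction of the candidates are not clean on $T$. We keep only these candidates.

If $J(T)$ has an $H$-schedule, let $O=J(T)$. Otherwise, let $O$ be an inclusion-minimal ideal of $J(T)$ that has no $H$-schedule. In both cases, $O$ contains a hidden head of every remaining candidate; in the second case this follows from $(\star)$. Also, $\wid(O)\le d+1$, because deleting a maximal element from $O$ leaves a set with an $H$-schedule, which has at most $|T|$ blocks.

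Partition $O$ into at most $d+1$ chains. Along each of them, the sets $H\cap D(x)\subseteq T$ are nested. So we can cut these chains into at most $(d+1)^2$ \emph{segments} in total, with $H\cap D(x)$ constant on each segment. For every candidate, choose an element $y$ that is minimal among its hidden heads in $O$. We ask which segment $L$ contains $y$, and whether $y=\min L$. If $y=\min L$, we add this element to $H$. Otherwise, we add $L$ to $\cL$. The total cost is $2d(d+1)^2$.

The invariants are preserved. Indeed, $O$ contains no locked element, so it is disjoint from the existing locks and contains none of their witnesses. Suppose that $L$ becomes a lock. By the minimality of $y$, the element $\min L$ is not a hidden head, and all elements of $S\cap R$ strictly below $y$ belong to $H\cap D(y)=H\cap D(\min L)$. So $y$ is a witness.

\paragraph{Rule 2 (probe).}
Rule~1 ignores locked elements, so we need a way of opening locks. We do this by testing elements at which a last block appears to have left a lock. A \emph{probe} is a triple $(T,Z,y)$ with the following properties.
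\begin{enumerate}[(P1),leftmargin=3em]
\item $T$ is small, $Z$ is a nonempty chain disjoint from $J(T)$ with $Z\cap H=\{\min Z\}$, and $J=J(T)\cup Z$ is an ideal of $R$.
\item $y$ is a minimal element of $R\setminus J$, and $y\notin H\cup N$.
\item $H\cap D(y)\subseteq D(z)$ for some $z\in Z$ with $z\prec y$.
\item $J\cup\{y\}$ has no $H$-schedule.
\end{enumerate}
Note that $Z$ and $y$ may be locked. Rule~2 applies if a probe exists. We take any probe $(T,Z,y)$ and distinguish two cases.
\begin{itemize}
\item If $y$ is a head of at least a $1/d$ fraction of the candidates, the probe is \emph{accepted}. We keep these candidates, add $y$ to $H$, and discard the lock containing $y$, if there is one. The cost is $d$.
\item Otherwise, the probe is \emph{rejected}. We keep the candidates $I$ that have $y\notin S_I$ and are clean on $T$, and we add $y$ to $N$. As Rule~1 is not applicable, the cost is $(1-2/d)^{-1}$.
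\end{itemize}
The invariants are again preserved: the locks are disjoint, so the remaining ones keep their witnesses.

\medskip

The purpose of the two rules is that, once they are exhausted, every short continuation of the finished part can be described using known heads only.

\begin{lemma}\label{lem:visible}
Suppose that neither Rule~1 nor Rule~2 applies. Let $I$ be a candidate, and let $J\subseteq R$ be such that $F\cup J$ is a prefix of $I$. If $T=S\cap J$ has at most $d$ elements, then $T\subseteq H$ and $J=J(T)$.
\end{lemma}

\begin{proof}
Note that $J$ is an ideal of $R$. Let $y$ be a minimal element of $R\setminus J$. By Lemma~\ref{lem:tight}, we have $y\in S$. If $y$ is hidden, then $J\cup\{y\}$ has no $H$-schedule, since preceding it with an $S$-schedule of $F$ would contradict the same lemma.

We prove the following three claims by induction on $|T|$:
\begin{enumerate}[(a)]
\item $T\subseteq H$;
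\item $J$ contains no locked element;
\item all minimal elements of $R\setminus J$ belong to $H$.
\end{enumerate}
They imply the lemma. Indeed, (a) and (b) give $J\subseteq J(T)$, and by (c) every element of $R\setminus J$ is above or equal to an element of $H\setminus T$.

If $J=\emptyset$, then (a) and (b) are trivial. Otherwise, take an $S$-schedule of $J$. Its set of heads is $T$. Let $Z$ be its last block, let $J'=J\setminus Z$, and let $T'=T\setminus\{\min Z\}$. Then $F\cup J'$ is a prefix of $I$, so by induction, $T'\subseteq H$ and $J'=J(T')$. The element $\min Z$ is minimal in $R\setminus J'$, so it belongs to $H$, by claim (c) for $J'$. This proves (a).

Suppose that (b) fails. Then $J$ contains $\min L$ for some lock $L$, and $\min L\in Z$ by claim (b) for $J'$. Let $y$ be a witness of $L$. It is hidden, so $\min L\prec y$, and $y\notin J$ by (a). Let $x\preceq y$ be a minimal element of $R\setminus J$; then $x\in S$. If $x\neq y$, then (I3) gives $x\preceq\min L$, and hence $x\in J$, which is false. So $y$ is itself minimal in $R\setminus J$. Now $(T',Z,y)$ is a probe: (P1) is clear, (P2) holds as $y$ is a hidden head, (P3) holds with $z=\min L$ by (I3), and (P4) was observed at the start of the proof. This contradicts the assumption that Rule~2 does not apply.

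It remains to prove (c), also for $J=\emptyset$. Suppose that a minimal element $y$ of $R\setminus J$ is hidden. If $\min L\preceq y$ for a lock $L$, then $\min L=y$ by (b), contradicting (I3). So $y$ is not locked. Moreover, $H\cap D(y)\subseteq H\cap J=T$. Hence $J\cup\{y\}$ is an ideal of $R$ that is contained in $J(T)$ and has no $H$-schedule. By $(\star)$, no candidate is clean on $T$, so Rule~1 applies, a contradiction.
\end{proof}

\subsection{Finishing many blocks at once}\label{sec:advance}

In this subsection we assume that neither Rule~1 nor Rule~2 applies. We would like to start from a known head, follow its block, and discover the blocks that must precede it. The difficulty is that a block can continue in many different ways. We show that a few of these ways suffice.

\paragraph{Reference schedules.}
There are at most $(2k+1)^d$ small sets, and on each of them more than half of the candidates are clean. By averaging, for any nonempty collection of small sets, some candidate is clean on more than half of its members. Choosing such candidates greedily, we obtain $I_1,\dots,I_r\in\cC$, with
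\[
  r\le r_0\coloneqq 1+d\log(2k+1),
\]
such that for every small $T$, some $I_i$ is clean on $T$. For each $i$, fix an $S_{I_i}$-schedule $\sigma_i$ of $R$. We call a chain \emph{standard} if it is an initial segment of a block of one of $\sigma_1,\dots,\sigma_r$. If $I_i$ is clean on $T$, then restricting $\sigma_i$ to $J(T)$ shows:
\begin{equation}
\text{for every small $T$, the set $J(T)$ has an $H$-schedule in which all blocks are standard.}\tag{$\star\star$}
\end{equation}

\paragraph{Shallow blocks.}
For every candidate $I$, choose an $S$-schedule $\tau_I$ of $I\setminus F$ with as few non-standard blocks as possible. Its set of heads is $S\cap(I\setminus F)$.

For distinct blocks $A,B$ of $\tau_I$, we say that $B$ \emph{depends} on $A$ if $\min A\prec\max B$. This holds exactly if some element of $A$ is below some element of $B$, and then $A$ precedes $B$. A set of blocks that is closed under dependence can be moved to the front of $\tau_I$, so its union, together with $F$, is a prefix of $I$.

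Let $\anc(B)$ be the smallest set of blocks that contains $B$ and is closed under dependence, and let $T_B$ be the set of heads of these blocks. We call $B$ \emph{shallow} if $|\anc(B)|\le d$. In this case all blocks of $\anc(B)$ are shallow.

\begin{lemma}\label{lem:shallow}
Let $B$ be a shallow block of $\tau_I$. Then $T_B\subseteq H$, the union of the blocks in $\anc(B)$ is $J(T_B)$, and $B$ is standard.
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:visible}, applied to the union of the blocks in $\anc(B)$. Move these blocks to the front of $\tau_I$, and replace them by the schedule of $J(T_B)$ given by $(\star\star)$. As $H\subseteq S$, the result is an $S$-schedule of $I\setminus F$. If $B$ were not standard, it would have fewer non-standard blocks than $\tau_I$.
\end{proof}

\paragraph{Rule 3 (advance).}
The rule consists of four steps.

\begin{enumerate}[1.]
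\item We ask whether all blocks of $\tau_I$ are shallow. If so, the advance is \emph{final}. The cost is $2$.

\item We ask for a set $Q\subseteq H$ of heads of shallow blocks, defined as follows.

In a final advance, $Q$ is the set of all heads of $\tau_I$. There are at most $4^k$ possible answers.

Otherwise, let $B^*$ be the first block of $\tau_I$ that is not shallow, and let $Q$ consist of the heads of the blocks on which $B^*$ depends. These blocks precede $B^*$, so they are shallow, and Lemma~\ref{lem:shallow} gives
\[
  Q=\big(H\cap D(\max B^*)\big)\setminus\{\min B^*\}.
\]
The set $X$ is a union of $k$ chains, and along each of them $H\cap D(x)$ takes at most $2k+1$ values. The set $Q$ arises from one of these values by removing at most one element. So there are at most $k(2k+1)^2$ possible answers.

\item We \emph{explore} the heads in $Q$, and all heads discovered in the process, each of them once. To explore a head $h$, let $B$ be the block of $\tau_I$ with head $h$. It is shallow, so by Lemma~\ref{lem:shallow} it is standard, and $H\cap D(\max B)$ consists of $h$ and the heads of the blocks on which $B$ depends. We ask for an index $i$ such that $B$ is an initial segment of a block of $\sigma_i$, and for the size of $H\cap D(\max B)$, which is between $1$ and $d$. The cost is $r_0d$.

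The sets $H\cap D(x)$ are nested along the block of $\sigma_i$ with head $h$. So the answer determines the set $H\cap D(\max B)$, whose elements are now \emph{discovered}.

\item When the exploration ends, the remaining candidates agree on the explored heads, and on the dependences between their blocks. Hence they agree on $T_B$ for every explored block $B$. By Lemma~\ref{lem:shallow}, they also agree on the union $J^*=\bigcup_B J(T_B)$ of the explored blocks. We replace $F$ by $F\cup J^*$, and $H$ by $H\setminus J^*$.
\end{enumerate}

The explored blocks are closed under dependence, so (I1) is preserved, and (I2) is clear. The set $J^*$ contains no locked element, so all locks remain in $R$, and (I3) is preserved as well.

In a non-final advance, the explored blocks are those of $\anc(B^*)\setminus\{B^*\}$, so at least $d$ heads become finished. After a final advance we have $F=I$ for every remaining candidate. So only one candidate is left, and the sieve stops.

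\section{Running time analysis}\label{sec4}

We first count the steps other than rejections.

\begin{lemma}\label{lem:count}
The sieve terminates. Rule~1 is applied at most $4k$ times, at most $2k$ probes are accepted, there are at most $k/d$ non-final advances, and at most $k$ heads are explored in total.
\end{lemma}

\begin{proof}
Consider the sieve after any number of steps, and let $I$ be a current candidate. Every element that was ever added to $H$ belongs to $S_I$. It was added only once, since elements leave $H$ only when they become finished. So there were at most $2k$ additions to $H$.

To every discarded lock, assign the element whose addition to $H$ caused it to be discarded. To every current lock, assign a witness. These are distinct elements of $S_I$, so at most $2k$ locks were created. The first two bounds follow.

Every explored head belongs to $S_I\cap I$, which has size $j<k$, and it becomes finished in the same advance. This gives the last two bounds. Finally, every rejection adds a new element to $N$, so the sieve terminates.
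\end{proof}

\subsection{Rejected probes}\label{sec:rejected}

Rejections are cheap, but they make no apparent progress, and it is not even obvious that their number is bounded in terms of $k$. We show that every rejection is caused by a hidden head in the upper part of the chain $Z$, and that each head can cause only a few of them.

\begin{lemma}\label{lem:rejected}
At most $2k(d+1)$ probes are rejected.
\end{lemma}

\begin{proof}
Let $I$ be the last remaining candidate, and let $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_t=I$ be the successive values of $F$. All of them are prefixes of $I$. Each difference $F_{i+1}\setminus F_i$ is an ideal of $I\setminus F_i$, so it has an $S$-schedule. Concatenate these schedules, and append the schedule of $X\setminus I$ chosen in \S\,\ref{sec:heads}. We obtain a schedule $\mu$ of $X$ whose set of heads is exactly $S$. At all times, $R$ is the union of a final sequence of blocks of $\mu$.

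Consider a rejected probe $(T,Z,y)$, with $R$ and $H$ as at the time of the probe, and with $J=J(T)\cup Z$. As $I$ was kept, we have $y\notin S$ and $S\cap J(T)\subseteq T$. Let $z$ be the greatest element of $Z$ below $y$. By (P3) it exists, and $H\cap D(y)\subseteq D(z)$. We split $Z$ into
\[
  Z_0=\{x\in Z\mid x\preceq z\}\qquad\text{and}\qquad Z_1=Z\setminus Z_0 .
\]
Since $J(T)$ is an ideal of $R$ disjoint from $Z$, every element of $J$ above an element of $Z$ lies in $Z$.

\medskip\noindent\emph{The element $y$ directly follows $z$ in a block of $\mu$.}
Let $B$ be the block of $\mu$ containing $y$, and let $h$ be its head. Then $B\subseteq R$ and $h\prec y$, so $h\in J$ by (P2). If $h\in H$, then $h\preceq z$. Otherwise $h\notin J(T)$, so $h\in Z$, and $h\preceq z$ by the choice of $z$. By convexity, $z\in B$. An element of $B$ strictly between $z$ and $y$ would lie in $J$, and hence in $Z$, contradicting the choice of $z$.

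\medskip\noindent\emph{The chain $Z_1$ contains an element of $S$.}
Suppose not. Then all elements of $S\cap J$ outside $Z_0$ belong to $H$. Restrict $\mu$ to $J\cup\{y\}$, which is an ideal of $R$; the heads of the restricted schedule are the elements of $S\cap J$. The restriction of $B$ ends with $z,y$, so it contains no element of $Z_1$. Delete the elements of the chain $W=Z_0\cup\{y\}$ from all blocks, and insert $W$ as a new block directly after the position of $B$. We claim that this gives an $H$-schedule of $J\cup\{y\}$, contradicting (P4).

First, we obtain a schedule. An element outside $W$ that is below an element of $W$ is below $y$, so its block is not later than $B$. An element of $J\setminus W$ that is above an element of $W$ lies in $Z_1$. It is above $z$ and not in $B$, so its block is later than $B$.

Second, all heads are in $H$. No block contains elements of both $Z_0$ and $Z_1$, as by convexity it would contain $z$ and be equal to $B$. So in every restricted block, the deleted elements form a final segment. The old blocks that remain nonempty therefore keep their heads. These heads lie outside $Z_0$, so they belong to $H$. The head of $W$ is $\min Z\in H$. This proves the claim.

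\medskip\noindent\emph{Charging.}
Let $w$ be the least element of $S\cap Z_1$. We charge the probe to the pair $(w,B)$. We have $z\prec w$, and $y\not\preceq w$ because $w\in J$. So $y$ is the first element of $B$ outside $D(w)$, and it is determined by the pair. No element is rejected twice, so each pair is charged at most once.

The head of $B$ is strictly below $w$. Let $h'\prec w$ be the head of a block of $\mu$ that is later than $B$. Then $h'\in R$, so $h'\in J$. We have $h'\notin Z_0$, since $z\in B$ and the block of $h'$ is later than $B$. We have $h'\notin Z_1$, by the choice of $w$. So $h'\in S\cap J(T)\subseteq T$, and there are at most $d$ such heads $h'$.

Thus, among the blocks of $\mu$ whose heads are strictly below $w$, the block $B$ is one of the last $d+1$. This condition does not depend on the time of the probe. So at most $|S|(d+1)\le 2k(d+1)$ pairs are charged.
\end{proof}

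\subsection{Overall running time}\label{sec:overall}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $j\ge k$ we have $\cM_j=\{X\}$. For $j<k$, the size of $\cM_j$ is at most the product of the costs of the sieve. By Lemmas~\ref{lem:count} and~\ref{lem:rejected},
\[
  |\cM_j|\;\le\;
  \underbrace{\big(2d(d+1)^2\big)^{4k}}_{\text{Rule 1}}\cdot
  \underbrace{d^{2k}\,(1-2/d)^{-2k(d+1)}}_{\text{Rule 2}}\cdot
  \underbrace{\big(2k(2k+1)^2\big)^{k/d}\cdot 2\cdot4^k\cdot(r_0d)^k}_{\text{Rule 3}} .
\]
Since $d\ge4$, we have $1-2/d\ge2^{-4/d}$, so the rejections contribute at most $2^{10k}$. Since $d\ge\log k$, we have $\big(2k(2k+1)^2\big)^{k/d}=2^{\fO(k)}$ and $r_0=\fO(d^2)$. Altogether, $|\cM_j|\le d^{\fO(k)}=2^{\fO(k\log\log k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem:step}, Algorithm~\ref{alg:main} computes $\cM_1,\dots,\cM_k$ and returns $k-1=s$. The round that starts from $\cM_j$ generates at most $n|\cM_j|$ ideals and compares them pairwise, in time $|\cM_j|^2\poly(n)$. The bound follows from Theorem~\ref{thm2}. Concatenating the blocks of the schedule stored with $X$ gives a linear extension with $s$ jumps.
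\end{proof}

The algorithm does not need to know $s$ in advance. To decide whether $\jump(\cP)\le s$ for a given $s$, we run it for the number of steps that suffices for jump number at most $s$, and answer no if it has not finished.

\section{Conclusions}\label{sec:concl}

We showed that the jump number can be computed in time $2^{\fO(s\log\log s)}\poly(n)$, improving the bound $s^{\fO(s)}\poly(n)$ that had stood since 2001. In particular, the problem is solvable in polynomial time for posets with jump number $\fO(\log n/\log\log\log n)$.

The question of a $2^{\fO(s)}\poly(n)$ algorithm remains open. We know of no poset with more than $2^{\fO(k)}$ maximal $j$-reachable ideals, and a bound of this form would show that Algorithm~\ref{alg:main} is already single-exponential. In our proof, the factor $\log\log k$ has two sources. The set $Q$ in Rule~3 costs $\Theta(\log k)$ bits, which forces $d$ to be about $\log k$, and then locating a head costs $\Theta(\log d)$ bits. In addition, each explored block chooses among a polylogarithmic number of reference schedules.

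Algorithm~\ref{alg:main} stores the families $\cM_j$, so its space requirement can be exponential in $s$. The sieve does not directly give a branching algorithm, since its rules refer to the entire family of candidates. In view of the polynomial-space algorithms of~\cite{KT26}, it would be interesting to achieve running time $2^{o(s\log s)}\poly(n)$ with polynomial space.

\end{document}
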